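\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[most]{tcolorbox}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{thmbox}{colback=white,colframe=black}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BiCol}{\mathsf{BiCol}}
\newcommand{\XCol}{\mathsf{XCol}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\rw}{\mathrm{rw}}

\title{Communication Lower Bounds for the Collision Problem\\ From Symmetric Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ``bipartite collision problem''. (A list of $N$ numbers, each $\log N$ bits long, is promised to be one-to-one or two-to-one. Alice sees the first half of every number, Bob sees the second half, and they must decide which case holds.) G\"o\"os and Jain proved that $\Omega(N^{1/12})$ bits or qubits of communication are needed. They conjectured that the birthday protocol, which sends $O(N^{1/4}\log N)$ bits, is optimal among randomized protocols up to logarithmic factors.

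We prove two lower bounds, each tight up to a factor $O(\log N)$: (1) Randomized protocols need $\Omega(N^{1/4})$ bits, which confirms the conjecture. (2) Quantum protocols need $\Omega(N^{1/6})$ qubits, even with shared entanglement. The quantum bound extends to finding a collision in a list of any length $M>N$.

Our proofs view the two cases as symmetric Markov chains on a multislice. Following an idea of Amireddy, Behera, Srinivasan, and Sudan, we control most eigenvalues through their large multiplicity, and the remaining ones through the fact that their eigenfunctions are juntas.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose we may query a list of $N$ numbers from $[N]$, and we know that either all the numbers are distinct or every number in the list occurs exactly twice. The cost of telling these cases apart is well understood. It is $\Theta(N^{1/2})$ queries classically, by the birthday paradox, and $\Theta(N^{1/3})$ queries for a quantum algorithm \cite{BHT98,AS04,Kut05,Amb05}.

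Now split every number into two halves, and give the first halves to Alice and the second halves to Bob. Alice can pick the $\sqrt N$ positions at which her half takes some fixed value, and the players can run a query algorithm on Bob's halves at those positions. This costs $O(N^{1/4}\log N)$ bits, or $O(N^{1/6}\log N)$ qubits. Is there a better way to use the fact that each player sees a whole string? G\"o\"os and Jain \cite{GJ22} introduced this problem and conjectured that, for randomized protocols, there is none beyond logarithmic savings. They proved a lower bound of $\Omega(N^{1/12})$. To our knowledge this has remained the best bound, for both randomized and quantum protocols.

The related \emph{search} problem, in which the players must output a collision, arises in cryptography \cite{BFM18} and in proof complexity \cite{IR21}. For that problem Yang and Zhang \cite{YZ24} proved a randomized lower bound of $\Omega(N^{1/4})$, using independent inputs. This does not bound the decision problem. A protocol might distinguish the two cases without locating any collision, and the promise makes the two inputs strongly dependent.

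In this work we determine both complexities of the decision problem up to one logarithmic factor.
\begin{itemize}
\item For randomized protocols we prove the conjectured bound $\Omega(N^{1/4})$.
\item For quantum protocols we prove the bound $\Omega(N^{1/6})$, and we extend it to the search problem.
\end{itemize}

\subsection{Collisions and Multislices}

Throughout, $n=2^d$, $N=n^2$, and $G=\F_2^d$. A list is \emph{one-to-one} if its entries are distinct, and \emph{two-to-one} if every value occurs in it zero or two times.

\begin{definition}[{\bf Bipartite collision}]
In $\BiCol_N$, Alice holds $x\in G^N$ and Bob holds $y\in G^N$. The list $((x_i,y_i))_{i\in[N]}$ is promised to be one-to-one or two-to-one, and the players must decide which.
\end{definition}

We write $R(\cdot)$ for public-coin randomized communication complexity and $Q^*(\cdot)$ for entanglement-assisted quantum communication complexity, both with error $1/3$.

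\begin{thmbox}
\begin{theorem}[{\bf Communication complexity of collision}]\label{thm:main}
We have
\[
R(\BiCol_N)=\Omega(N^{1/4})\qquad\text{and}\qquad Q^*(\BiCol_N)=\Omega(N^{1/6}).
\]
Both bounds are tight up to a factor $O(\log N)$.
\end{theorem}
\end{thmbox}

We do not know whether the logarithmic factor is needed in either model.

The answer to $\BiCol_N$ depends only on the table $\Delta(\sigma,\tau)=|\{i: x_i=\sigma,\ y_i=\tau\}|$. Our hard inputs lie on the \emph{balanced multislice}, the set of strings in which every symbol occurs equally often. In the one-to-one case $\Delta$ is the all-ones table, so $y$ is obtained from $x$ by one step of a perfectly balanced walk on the multislice. In the two-to-one case the step is taken by a different walk with the same symmetry under permutations of coordinates.

Amireddy, Behera, Srinivasan, and Sudan \cite{ABSS25} bounded the singular values of such walks over a \emph{fixed} alphabet. Communication problems that depend only on $\Delta$ have also been studied over fixed alphabets \cite{GKS16,GHYY24,HY26}. In our problem the alphabet has size $\sqrt N$, so none of these results applies directly. We adapt the method of \cite{ABSS25} instead.

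Theorem~\ref{thm:main} follows from a stronger statement about a smaller problem. In $\XCol_n$, Alice holds $a\in G^n$, Bob holds $b\in G^n$, and they must decide whether $a+b$ is one-to-one or two-to-one, given that it is one of the two.

\begin{thmbox}
\begin{theorem}[{\bf Collision under additive sharing}]\label{thm:xor}
We have $R(\XCol_n)=\Omega(n^{1/2})$ and $Q^*(\XCol_n)=\Omega(n^{1/3})$.
\end{theorem}
\end{thmbox}

\paragraph*{Finding a collision.} When $M>N$, every pair $x,y\in G^M$ has indices $i\ne j$ with $(x_i,y_i)=(x_j,y_j)$. Finding such indices is the two-party weak pigeonhole problem of \cite{IR21}. The following improves the quantum bound $\Omega(N^{1/12})$ that comes from \cite{GJ22}.

\begin{thmbox}
\begin{corollary}[{\bf Quantum collision finding}]\label{cor:search}
For every $M>N$, a quantum protocol with shared entanglement in which both players learn a collision with probability at least $2/3$ must send $\Omega(N^{1/6})$ qubits. For $M\ge 2N$ this is tight up to a factor $O(\log N)$.
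\end{corollary}
\end{thmbox}

\subsection{Techniques and Proof Overview}

We first explain where earlier methods stop, and then outline the eigenvalue bounds and the two lower bounds.

\subsubsection{Prior Approaches and Obstructions}

\paragraph*{Lifting.} G\"o\"os and Jain compose a collision instance of size $n$ with a gadget on each bit, apply the pattern matrix method \cite{She11}, and reduce the composed problem to $\BiCol$. The gadget squares the alphabet, which gives $N=n^4$. The XOR gadget would give $N=n^2$, but degree lower bounds do not lift through XOR in general, because parities are cheap to compute. Moreover, a method that also applies to quantum protocols cannot reach $N^{1/4}$.

\paragraph*{Density increments.} Yang and Zhang refine a protocol into rectangles that are fixed on a few coordinates and pseudorandom on the others. On independent inputs, the fixed coordinates rarely collide. For the decision problem we must also know how much mass these rectangles receive from inputs that satisfy the promise. Such inputs form an exponentially small fraction of all inputs.

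\subsubsection{Eigenvalues of Symmetric Walks}

The subgrid embedding of \cite{ABSS25} places the grid $G^n$ inside the multislice, and this reduces $\XCol_n$ to $\BiCol_N$. On the grid, the two cases become walks $a\mapsto a+\varphi$, where the law of $\varphi$ is invariant under permutations of coordinates. The eigenfunctions are the characters of $G^n$.

The idea we take from \cite{ABSS25} is to treat the spectrum in two parts. Symmetry forces most eigenvalues to repeat many times, and a second-moment bound then makes them small. The remaining eigenfunctions depend on few coordinates, so they see only small marginals of the walk. In \cite{ABSS25} the second moment is the Frobenius norm of the whole walk, which is exponentially large here. We therefore apply the argument to one orbit at a time. An eigenvalue equals the expectation of the \emph{average} of the characters in its orbit, and we show that this average is small.

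\subsubsection{Randomized Protocols}

We compare both cases with a third distribution, in which $a$ and $b$ are independent. Under this distribution we refine the protocol as in \cite{YZ24}. The new step is a counting lemma: a typical rectangle of the refinement keeps at least $95\%$ of its mass under \emph{each} of the two promise distributions.

To prove it, we show that eigenvalues at level $k$ are at most $O(k/\sqrt n)^k$. By an inequality of Keller, Lifshitz, and Marcus \cite{KLM23}, a pseudorandom set of density $2^{-D}$ has Fourier weight at most $O(1+D/k)^k$ at that level. The products form a small geometric series as long as $k$ and $D$ are small multiples of $\sqrt n$. Multiplicity handles all higher levels. Fei, Minzer, and Wang \cite{FMW25} previously combined pseudorandom rectangles with inequalities of this kind to prove streaming lower bounds.

\subsubsection{Quantum Protocols}

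As in Razborov's bound for disjointness \cite{Raz03}, we discard the high levels of the acceptance probability and obtain a polynomial of low degree. There are two difficulties. The players can cheaply compute $\sum_j\varphi_j$, and the high levels are not small when $\varphi$ takes few values. We remove the first by building $\varphi$ from cosets that sum to zero. We remove the second by varying only half of $\varphi$ at a time. The degree lower bound for collision then applies as a black box.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and states the results we quote. Section~\ref{sec:eig} proves the eigenvalue bounds. Sections~\ref{sec:rand} and~\ref{sec:quant} prove the two parts of Theorem~\ref{thm:xor}. Section~\ref{sec:together} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:search}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are in base $2$, all implied constants are absolute, and $n$ is sufficiently large. Let
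\[
Z=\Big\{v\in G^n:\ \textstyle\sum_j v_j=0\Big\},\qquad |Z|=n^{n-1}.
\]
Every two-to-one list in $G^n$ lies in $Z$. So does every one-to-one list, because the elements of $G$ sum to zero when $d\ge2$.

We use Hoeffding's inequality \cite{Hoe63} in the following form. If $S$ is a sum of $\ell$ values drawn without replacement from a population in $[-1,1]$, then $\Pr[|S-\E S|\ge t]\le 2e^{-t^2/(2\ell)}$. Integrating this tail bound gives
\begin{equation}\label{eq:moment}
\|S-\E S\|_k=O(\sqrt{k\ell})\qquad\text{for all }k\ge1,
\end{equation}
where $\|\cdot\|_k$ is the $L^k$ norm of a random variable.

\subsection*{Characters}

For $F\subseteq[n]$ and $\chi,v\in G^F$, let $e_\chi(v)=(-1)^{\sum_{j\in F}\langle\chi_j,v_j\rangle}$. For $\alpha,w\in G$ we call $(-1)^{\langle\alpha,w\rangle}$ the \emph{$\alpha$-sign} of $w$. For a distribution $\nu$ on $G^F$, let $\widehat\nu(\chi)=\E_{v\sim\nu}e_\chi(v)$. We use the same notation for a random variable in place of its law. Then
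\[
\nu(v)=n^{-|F|}\sum_\chi\widehat\nu(\chi)e_\chi(v),
\qquad
\sum_\chi\widehat\nu(\chi)^2=n^{|F|}\sum_v\nu(v)^2 .
\]
The \emph{weight} $|\chi|$ is the number of nonzero entries of $\chi$. The \emph{reduced weight} is
\[
\rw(\chi)=\min_{\alpha\in G}|\chi+(\alpha,\dots,\alpha)|,
\]
which is $|F|$ minus the largest multiplicity of an entry of $\chi$. A distribution is \emph{exchangeable} if it is invariant under permutations of coordinates.

\subsection*{Spread Sets}

\begin{definition}[{\bf Spread set}]
Let $A\subseteq G^F$ be nonempty and let $X$ be uniform on $A$. We say that $A$ is \emph{spread} if $\Pr[X_U=u]\le(8/n)^{|U|}$ for all $U\subseteq F$ and $u\in G^U$. The \emph{deficiency} of $A$ is $\df(A)=\log(n^{|F|}/|A|)\ge0$.
\end{definition}

By Parseval's identity, $\sum_\chi\widehat X(\chi)^2=2^{\df(A)}$. The next theorem is the level-$k$ inequality for global functions on product spaces. We state it for the indicator of a spread set under the uniform measure.

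\begin{theorem}[\cite{KLM23}]\label{thm:klm}
There are absolute constants $c_0,C_0>0$, independent of $G$ and $F$, such that the following holds. If $X$ is uniform on a spread set of deficiency $D$, and $1\le k\le c_0D$, then
\[
\sum_{|\chi|=k}\widehat X(\chi)^2\le (C_0D/k)^k .
\]
\end{theorem}

For $k>c_0D$ the same sum is at most $2^D\le2^{k/c_0}$. Hence there is an absolute constant $c_1\ge1$ such that
\begin{equation}\label{eq:level}
\sum_{|\chi|=k}\widehat X(\chi)^2\le\big(c_1(1+D/k)\big)^k\qquad\text{for all }k\ge1.
\end{equation}

\subsection*{Quantum Protocols and Polynomials}

\begin{theorem}[\cite{LS09}]\label{thm:ls}
Let $T(a,b)$ be the acceptance probability of a protocol that sends $C\ge1$ qubits and may use shared entanglement. There are real vectors $u_a,w_b$ of length at most $2^{O(C)}$ such that $T(a,b)=\langle u_a,w_b\rangle$ for all $a,b$.
\end{theorem}

A real function of $\theta\in[\ell]^\ell$ has \emph{degree} at most $k$ if it is a sum of functions that each depend on at most $k$ entries of $\theta$. Equivalently, it is a polynomial of degree at most $k$ in the indicators $1[\theta_j=i]$.

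\begin{theorem}[\cite{AS04,Kut05,Amb05}]\label{thm:degree}
Let $\ell$ be even. If $P:[\ell]^\ell\to[0,1]$ is at most $1/3$ on one-to-one lists and at least $2/3$ on two-to-one lists, then $P$ has degree $\Omega(\ell^{1/3})$.
\end{theorem}

The conclusion also holds if $P$ takes values in $[-1,2]$ and, for some $\tau\in[-1,2]$, is at most $\tau$ on one-to-one lists and at least $\tau+1/8$ on two-to-one lists. To see this, compose $P-\tau$ with a fixed univariate polynomial that maps $[-3,3]$ into $[0,1]$, $[-3,0]$ into $[0,1/3]$, and $[1/8,3]$ into $[2/3,1]$. Such a polynomial exists by the Weierstrass approximation theorem.

\section{Eigenvalue Bounds for Symmetric Walks}\label{sec:eig}

\paragraph*{Organization of this section.} We first bound the eigenvalues of large reduced weight for a general class of walks. We then prove a sharper bound at small weight for the two walks used in the randomized lower bound. Related estimates for a single uniformly random permutation appear in \cite{EMM19,Din24}.

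A distribution $\nu$ on $G^F$ defines the walk $a\mapsto a+\varphi$ with $\varphi\sim\nu$. Its eigenvalue on $e_\chi$ is $\widehat\nu(\chi)$. If $\nu$ is exchangeable, all rearrangements of $\chi$ have the same eigenvalue. So for every nonempty family $\mathcal O$ of rearrangements of $\chi$,
\begin{equation}\label{eq:orbit}
\widehat\nu(\chi)=\E_{\varphi\sim\nu}\Big[\frac1{|\mathcal O|}\sum_{\chi'\in\mathcal O}e_{\chi'}(\varphi)\Big].
\end{equation}

\subsection{Characters of Large Weight}

\begin{definition}[{\bf Mixed list}]
A list $v\in G^F$ is \emph{mixed} if, for every nonzero $\alpha\in G$, each of the two $\alpha$-signs is taken by at least $n/8$ entries of $v$.
\end{definition}

\begin{lemma}[{\bf Large multiplicity gives a small eigenvalue}]\label{lem:high}
Let $F\subseteq[n]$, and let $\nu$ be an exchangeable distribution on $G^F$ whose samples are mixed with probability at least $1-\eta$. If $m\le n/32$ is a positive integer and $\rw(\chi)\ge2m$, then
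\[
|\widehat\nu(\chi)|\le(15/16)^m+\eta .
\]
\end{lemma}

\begin{proof}
Take a maximal family of disjoint pairs $\{j,j'\}\subseteq F$ with $\chi_j\ne\chi_{j'}$. All indices outside these pairs carry the same entry of $\chi$, so there are at least $\rw(\chi)/2\ge m$ pairs. Keep $m$ of them, say $\{j_i,j_i'\}$ for $i\in[m]$, and put $\alpha_i=\chi_{j_i}+\chi_{j_i'}\ne0$.

Let $\mathcal O$ consist of the $2^m$ rearrangements obtained by swapping the entries of $\chi$ within some of these pairs. Swapping pair $i$ multiplies $e_\chi(\varphi)$ by $(-1)^{\langle\alpha_i,\varphi_{j_i}+\varphi_{j_i'}\rangle}$. The average in \eqref{eq:orbit} is therefore
\[
e_\chi(\varphi)\prod_{i=1}^m\frac{1+(-1)^{\langle\alpha_i,\varphi_{j_i}+\varphi_{j_i'}\rangle}}2 .
\]
Hence $|\widehat\nu(\chi)|$ is at most the probability that, for every $i$, the entries $\varphi_{j_i}$ and $\varphi_{j_i'}$ have the same $\alpha_i$-sign.

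Condition on the multiset of entries of $\varphi$, and suppose it is mixed. By exchangeability, the entries are in uniformly random order. Expose $\varphi_{j_1},\varphi_{j_1'},\varphi_{j_2},\dots$ in turn. When $\varphi_{j_i'}$ is about to be exposed, at most $n$ entries remain. At least $n/8-2m\ge n/16$ of them have the $\alpha_i$-sign opposite to that of $\varphi_{j_i}$. So each pair agrees with conditional probability at most $15/16$, and the lemma follows.
\end{proof}

\subsection{Characters of Small Weight}

For $t\in\{1,2\}$, let $\nu_t$ be the uniform distribution on $t$-to-one lists in $G^n$. One can sample $\nu_t$ by choosing a uniformly random partition of $[n]$ into \emph{fibers} of size $t$, and then giving the fibers distinct random values.

Let $I\subseteq[n]$, let $F=[n]\setminus I$, and let $\zeta\in G^I$ have distinct entries. We write $\nu_t^\zeta$ for the law of $\varphi_F$ when $\varphi\sim\nu_t$ is conditioned on $\varphi_I=\zeta$. This law is exchangeable.

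\begin{lemma}[{\bf The conditioned walks}]\label{lem:low}
There is an absolute constant $c_2\ge1$ such that the following hold whenever $t\in\{1,2\}$ and $|I|\le\sqrt n$.
\begin{enumerate}
\item $n^{|I|}\Pr_{\varphi\sim\nu_t}[\varphi_I=\zeta]\ge1-|I|^2/n$.
\item A sample from $\nu_t^\zeta$ is mixed with probability $1-e^{-\Omega(n)}$.
\item If $1\le k\le\sqrt n$ and $|\chi|=k$, then $|\widehat{\nu_t^\zeta}(\chi)|\le(c_2k/\sqrt n)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two given indices share a fiber with probability at most $1/(n-1)$. So $\varphi_I$ has distinct entries with probability at least $1-|I|^2/n$. Given this event, $\varphi_I$ is uniform on a set of at most $n^{|I|}$ lists. This proves item 1.

Let $G'$ be the set of elements of $G$ that do not occur in $\zeta$. For $\alpha\ne0$ the $\alpha$-signs sum to zero over $G$. Their mean over $G'$ is thus at most
\begin{equation}\label{eq:bias}
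\frac{|I|}{n-|I|}\le\frac2{\sqrt n}
\end{equation}
in absolute value. Given the fibers and $\varphi_I=\zeta$, the values of the fibers that avoid $I$ are drawn without replacement from $G'$.

For $t=1$, the list $\varphi_F$ is an ordering of $G'$, so it is mixed. For $t=2$, it contains two copies of each element of a uniformly random subset of $G'$ of size $\ell=n/2-|I|$. By \eqref{eq:bias} and Hoeffding's inequality, each $\alpha$-sign is taken by at least $\ell/4$ elements of this subset, except with probability $e^{-\Omega(n)}$. Since $2\cdot\ell/4\ge n/8$, a union bound over $\alpha$ gives item 2.

For item 3, put $L=\lfloor|F|/k\rfloor\ge n/(4k)$. Choose disjoint sets $U_1,\dots,U_k\subseteq F$ of size $L$, each containing exactly one nonzero entry of $\chi$, and let $\alpha_i$ be the nonzero entry in $U_i$. Let $\mathcal O$ consist of the $L^k$ rearrangements obtained by moving each $\alpha_i$ to any position of $U_i$. By \eqref{eq:orbit} and H\"older's inequality,
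\[
|\widehat{\nu_t^\zeta}(\chi)|=\Big|\E\prod_{i=1}^k\xi_i\Big|\le\prod_{i=1}^k\|\xi_i\|_k,
\qquad\text{where }\ \xi_i=\frac1L\sum_{j\in U_i}(-1)^{\langle\alpha_i,\varphi_j\rangle}.
\]
Condition on the fibers. At most $|I|$ indices of $U_i$ lie in fibers that meet $I$. The other indices of $U_i$ can be split into two sets, each containing at most one index from any fiber. On each of these sets, the entries of $\varphi$ are drawn without replacement from $G'$. By \eqref{eq:moment} and \eqref{eq:bias},
\[
\|\xi_i\|_k\le\frac{|I|}L+\frac2{\sqrt n}+O\Big(\sqrt{\frac kL}\Big)=O\Big(\frac k{\sqrt n}\Big).
\]
This holds for every choice of the fibers, and hence without the conditioning.
\end{proof}

\section{The Randomized Lower Bound}\label{sec:rand}

In this section we prove that $R(\XCol_n)=\Omega(\sqrt n)$. We use three distributions on $Z\times Z$. Under $\mu_0$, the inputs $a$ and $b$ are independent and uniform in $Z$. Under $\mu_t$, for $t\in\{1,2\}$, the input $a$ is uniform in $Z$ and $b=a+\varphi$ for an independent $\varphi\sim\nu_t$.

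\begin{definition}[{\bf Structured rectangle}]
A \emph{structured rectangle} is a triple $(A,B,I)$, with $A,B\subseteq Z$ nonempty and $I\subseteq[n]$, that has two properties.
\begin{enumerate}
\item All lists in $A$ agree on $I$, and all lists in $B$ agree on $I$.
\item The projections of $A$ and $B$ to $F=[n]\setminus I$ are spread.
\end{enumerate}
We write $\df(A)$ and $\df(B)$ for the deficiencies of these projections. The \emph{cost} of the rectangle is $|I|+\df(A)+\df(B)$. The rectangle is \emph{collision-free} if the list $a_I+b_I$, which is the same for all $(a,b)\in A\times B$, has distinct entries.
\end{definition}

The proof rests on two lemmas. The first follows the decomposition of \cite{YZ24}. The second carries information from independent inputs to inputs that satisfy the promise.

\begin{lemma}[{\bf Refining a protocol}]\label{lem:refine}
Given a deterministic protocol that sends at most $C$ bits, $Z\times Z$ can be partitioned into structured rectangles on each of which the transcript is constant. Moreover, the rectangle containing a sample from $\mu_0$ satisfies the following.
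\begin{enumerate}
\item Its expected cost is at most $2\log n+5C/2$.
\item For every $h>0$, the probability that it has $|I|\le h$ and is not collision-free is at most $32h^2/n$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\bf Counting lemma}]\label{lem:count}
There is an absolute constant $0<\gamma\le1/100$ such that every collision-free structured rectangle of cost at most $\gamma\sqrt n$ satisfies
\[
\mu_t(A\times B)\ge0.95\,\mu_0(A\times B)\qquad\text{for }t=1\text{ and }t=2.
\]
\end{lemma}

We first deduce the lower bound, and then prove the lemmas.

\begin{proof}[Proof of the randomized bound in Theorem~\ref{thm:xor}]
Suppose a randomized protocol solves $\XCol_n$ with $C\le\gamma\sqrt n/250$ bits. Fixing its coins gives a deterministic protocol with error at most $1/3$ under $(\mu_1+\mu_2)/2$. Apply Lemma~\ref{lem:refine} to it.

Call a rectangle \emph{good} if it is collision-free and has cost at most $\gamma\sqrt n$. By Markov's inequality, and by item 2 with $h=\gamma\sqrt n$, the other rectangles have total $\mu_0$-mass at most
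\[
\frac{2\log n+5C/2}{\gamma\sqrt n}+32\gamma^2\le0.05 .
\]
Lemma~\ref{lem:count} now shows that every union $E$ of rectangles of the partition satisfies
\[
\mu_t(E)\ge0.95(\mu_0(E)-0.05)\ge\mu_0(E)-0.1\qquad\text{for }t\in\{1,2\}.
\]
Let $E$ be the set of inputs in $Z\times Z$ on which the protocol answers ``one-to-one'', and let $\overline E$ be its complement. The error of the protocol is
\[
\frac{\mu_1(\overline E)+\mu_2(E)}2\ge\frac{\mu_0(\overline E)+\mu_0(E)-0.2}2=0.4>\frac13,
\]
a contradiction.
\end{proof}

\subsection{Refining a Protocol}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
We extend the protocol by further messages while maintaining a triple $(A,B,I)$, with $F=[n]\setminus I$. Under $\mu_0$, conditioned on the history, $(a,b)$ is uniform on the current rectangle $A\times B$. We begin with $(Z,Z,\emptyset)$. This triple is structured, and $\df(A)+\df(B)=2\log n$.

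There are three kinds of steps. We describe the versions in which Alice speaks or restores and Bob reveals. The other versions are symmetric.

\begin{itemize}
\item \emph{Speak.} Alice sends the next bit of the original protocol, which splits $A$ into two parts.

\item \emph{Restore.} Alice uses the density-restoring partition of \cite{GLMWZ16,GPW20}. Start with $A'=A$. Choose an inclusion-maximal $U\subseteq F$ for which some $u\in G^U$ satisfies
\begin{equation}\label{eq:heavy}
\Pr_{a\sim A'}[a_U=u]\ge(8/n)^{|U|}.
\end{equation}
The empty set always qualifies. Remove the part $\{a\in A':a_U=u\}$ from $A'$, and repeat until $A'$ is empty. Alice announces the part that contains her input, and this part becomes $A$. By the maximality of $U$, it is spread on $F\setminus U$.

\item \emph{Reveal.} If the set $U$ of Alice's part is nonempty, Bob announces $b_U$, which shrinks $B$. The set $U$ is then added to $I$.
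\end{itemize}

After a player speaks or reveals, that player restores. If a restore step gives $U\ne\emptyset$, the other player reveals. If it gives $U=\emptyset$, we continue with the next bit of the original protocol.

Whenever one player restores, the other player's set is spread on $F$. Indeed, that set has not changed since its own last restore step, or since the start. So the triple is structured before each bit of the original protocol, and also at the end. Each reveal step enlarges $I$. Hence the process terminates, and it has at most $C+|I|$ restore steps, where $I$ is the final set.

\paragraph*{Expected cost.} We track $\Phi=\df(A)+\df(B)$.

A speak step increases $\Phi$ in expectation by the entropy of the bit, which is at most $1$.

In a restore step, let $A'$ be the set that remained just before Alice's part was removed. By \eqref{eq:heavy}, the deficiency of her part on $F\setminus U$ is at most
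\[
\df(A)+\log\frac{|A|}{|A'|}-3|U|.
\]
Let $r_1=1>r_2>\cdots$ be the successive values of $|A'|/|A|$, ending with $0$. The expectation of the middle term is
\[
\sum_i(r_i-r_{i+1})\log\frac1{r_i}\le\int_0^1\log\frac1r\,dr=\log e<\frac32 .
\]

In a reveal step, Bob's deficiency, now measured on $F\setminus U$, changes in expectation by $H(b_U)-|U|\log n\le0$, where $H$ denotes entropy.

Summing the conditional expectations over all steps, the final values satisfy
\[
\E\Phi+3\E|I|\le2\log n+C+\tfrac32\big(C+\E|I|\big).
\]
This implies item 1.

\paragraph*{Collisions.} List the elements of $I$ as $j_1,j_2,\dots$ in order of entry, breaking ties by index. Fix $p<q$, and condition on the history just before the reveal step in which $j_q$ enters. This history determines $j_p$, $j_q$, and the restoring player's entries at both indices. The revealing player's input is uniform on a spread set.

If $j_p$ entered at an earlier step, a collision of $a+b$ at $j_p,j_q$ prescribes one entry of the revealing player's input. This has probability at most $8/n$. If $j_p$ enters at the same step, a collision prescribes the sum of two entries. This has probability at most $n(8/n)^2=64/n$. A union bound over $p<q\le h$ gives item 2.
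\end{proof}

\subsection{The Counting Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $c_1$ and $c_2$ be the constants of \eqref{eq:level} and Lemma~\ref{lem:low}, and set
\[
\beta=\frac1{150c_1c_2},\qquad\gamma=\frac\beta{20},\qquad m=\lfloor\beta\sqrt n\rfloor .
\]
Let $\zeta=a_I+b_I$ and $\nu=\nu_t^\zeta$. Let $X$ and $Y$ be independent and uniform on the projections of $A$ and $B$ to $F$. Since $\mu_t(a,b)=\nu_t(a+b)/|Z|$, Fourier inversion gives
\begin{align}
\frac{\mu_t(A\times B)}{\mu_0(A\times B)}
&=n^{n-1}\Pr_{\varphi\sim\nu_t}[\varphi_I=\zeta]\cdot\E\big[\nu(X+Y)\big]\notag\\
&=n^{|I|}\Pr_{\varphi\sim\nu_t}[\varphi_I=\zeta]\cdot\frac1n\sum_{\chi\in G^F}\widehat\nu(\chi)\widehat X(\chi)\widehat Y(\chi).\label{eq:ratio}
\end{align}
By item 1 of Lemma~\ref{lem:low}, the factor before $1/n$ is at least $1-\gamma^2\ge0.99$.

The lists $\varphi$, $a$, and $b$ lie in $Z$, so the sum of each over $F$ equals its sum over $I$. Adding $(\alpha,\dots,\alpha)$ to $\chi$ therefore multiplies the three Fourier coefficients in \eqref{eq:ratio} by the $\alpha$-signs of $\sum_{j\in I}\zeta_j$, $\sum_{j\in I}a_j$, and $\sum_{j\in I}b_j$, respectively. The product of these signs is $1$. So the summand is constant on each class of $n$ characters that differ by a constant list.

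Let $\mathcal R$ contain one representative of each nonzero class, chosen so that $|\chi|=\rw(\chi)$. Then
\[
\frac1n\sum_{\chi\in G^F}\widehat\nu(\chi)\widehat X(\chi)\widehat Y(\chi)
=1+\sum_{\chi\in\mathcal R}\widehat\nu(\chi)\widehat X(\chi)\widehat Y(\chi).
\]
We split the last sum by weight.

\paragraph*{Weight $k<2m$.} Both deficiencies are at most $\gamma\sqrt n$. By item 3 of Lemma~\ref{lem:low}, the Cauchy--Schwarz inequality, and \eqref{eq:level}, the terms of weight $k$ have total absolute value at most
\[
\Big(\frac{c_2k}{\sqrt n}\Big)^k\Big(c_1\Big(1+\frac{\gamma\sqrt n}k\Big)\Big)^k
=\Big(c_1c_2\Big(\frac k{\sqrt n}+\gamma\Big)\Big)^k\le(3c_1c_2\beta)^k=50^{-k}.
\]
Summing over $k\ge1$ gives at most $1/49$.

\paragraph*{Weight at least $2m$.} By item 2 of Lemma~\ref{lem:low}, we may apply Lemma~\ref{lem:high} to $\nu$ with $\eta=e^{-\Omega(n)}$. By Cauchy--Schwarz and Parseval, $\sum_\chi|\widehat X(\chi)\widehat Y(\chi)|\le2^{\gamma\sqrt n}$. Since $\log(16/15)>1/11$, these terms have total absolute value at most
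\[
2^{\beta\sqrt n/20}\big(2^{-m/11}+e^{-\Omega(n)}\big)=o(1).
\]

The ratio in \eqref{eq:ratio} is thus at least $0.99\,(1-1/49-o(1))\ge0.95$.
\end{proof}

\section{The Quantum Lower Bound}\label{sec:quant}

In this section we prove that $Q^*(\XCol_n)=\Omega(n^{1/3})$. Fix a protocol that sends $C\ge1$ qubits. We may assume that $C\le n^{1/3}$. Let $T(a,b)$ be the probability that it answers ``two-to-one'', and define
\[
p(\varphi)=\E_{a\in G^n}T(a,a+\varphi)\in[0,1]\qquad(\varphi\in G^n).
\]
Then $p\le1/3$ on one-to-one lists, and $p\ge2/3$ on two-to-one lists.

\subsection{Discarding the Large Weights}

\begin{lemma}[{\bf Approximation by a junta-sum}]\label{lem:junta}
There is a function $q:G^n\to\mathbb R$, which is a sum of functions of $O(C)$ entries each, with the following property. If $\nu$ is exchangeable, is supported on $Z$, and has mixed samples with probability at least $1-2ne^{-n/128}$, then
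\[
\big|\E_\nu p-\E_\nu q\big|\le1/50 .
\]
\end{lemma}

\begin{proof}
Take the vectors of Theorem~\ref{thm:ls}, and put $\widehat u(\chi)=\E_a e_\chi(a)u_a$ and $\widehat w(\chi)=\E_b e_\chi(b)w_b$. Then $p=\sum_\chi p_\chi e_\chi$, where $p_\chi=\langle\widehat u(\chi),\widehat w(\chi)\rangle$. By Cauchy--Schwarz and Parseval,
\[
\Gamma:=\sum_\chi|p_\chi|\le\big(\E_a\|u_a\|^2\big)^{1/2}\big(\E_b\|w_b\|^2\big)^{1/2}\le2^{O(C)}.
\]
Choose a positive integer $m=O(C)$ with $\Gamma(15/16)^m\le1/100$. Since $C\le n^{1/3}$, we have $m\le n/32$ and $\Gamma\cdot2ne^{-n/128}\le1/100$.

For each $\chi$, choose a list $\chi^*$ of weight $\rw(\chi)$ that differs from $\chi$ by a constant list. Then $e_{\chi^*}=e_\chi$ on $Z$. Define
\[
q=\sum_{\chi:\ \rw(\chi)<2m}p_\chi e_{\chi^*}.
\]
Each term depends on fewer than $2m$ entries. By Lemma~\ref{lem:high},
\[
\big|\E_\nu p-\E_\nu q\big|\le\sum_{\chi:\ \rw(\chi)\ge2m}|p_\chi|\,|\widehat\nu(\chi)|
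\le\Gamma\big((15/16)^m+2ne^{-n/128}\big)\le1/50.\qedhere
\]
\end{proof}

\subsection{Embedding a Collision Instance}

Fix a subgroup $K\subseteq G$ of order $4$. The four elements of any coset of $K$ sum to zero. Put $\ell=n/8$, so that $|G/K|=2\ell$. For arbitrary lists $\theta',\theta\in[\ell]^\ell$, define a distribution $\nu_{\theta',\theta}$ on $G^n$ as follows.
\begin{enumerate}
\item Choose a uniformly random bijection $\psi:\{0,1\}\times[\ell]\to G/K$.
\item For each $j\in[\ell]$, write down the four elements of $\psi(0,\theta'_j)$ and the four elements of $\psi(1,\theta_j)$.
\item Put the resulting $8\ell=n$ entries in uniformly random order.
\end{enumerate}
This distribution is exchangeable and is supported on $Z$. It is unchanged when $\theta'$ and $\theta$ are exchanged. It depends on each of them only through the multiset of multiplicities of its entries. If both are $t$-to-one, then every sample is $t$-to-one.

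\begin{lemma}[{\bf One half suffices for mixing}]\label{lem:mixed}
If $\theta'$ is one-to-one or two-to-one, then for every $\theta\in[\ell]^\ell$ a sample from $\nu_{\theta',\theta}$ is mixed with probability at least $1-2ne^{-n/128}$.
\end{lemma}

\begin{proof}
Consider only the $n/2$ entries that come from $\theta'$. They cover a uniformly random set of $\ell'\ge n/16$ cosets, with every element of these cosets occurring equally often. Fix $\alpha\ne0$.

If the $\alpha$-sign is not constant on $K$, it is balanced on every coset, so each sign occurs $n/4$ times. Otherwise the $\alpha$-sign is constant on every coset, and half of all cosets have each sign. By Hoeffding's inequality, each sign is then taken by at least a quarter of the chosen cosets, except with probability $2e^{-\ell'/8}\le2e^{-n/128}$. This gives at least $n/8$ entries of each sign. A union bound over $\alpha$ completes the proof.
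\end{proof}

\begin{proof}[Proof of the quantum bound in Theorem~\ref{thm:xor}]
Let $P(\theta',\theta)$ be the expectation of $p$ under $\nu_{\theta',\theta}$. Let $\theta^{(1)}$ be a one-to-one list in $[\ell]^\ell$ and let $\theta^{(2)}$ be a two-to-one list. As in \cite{AS04,Kut05}, we pass through a hybrid of the two cases. Since $P$ is symmetric in its two arguments,
\[
\sum_{t=1}^2\Big(P(\theta^{(t)},\theta^{(2)})-P(\theta^{(t)},\theta^{(1)})\Big)
=P(\theta^{(2)},\theta^{(2)})-P(\theta^{(1)},\theta^{(1)})\ge\frac13 .
\]
So we can fix $\theta'\in\{\theta^{(1)},\theta^{(2)}\}$ with $P(\theta',\theta^{(2)})-P(\theta',\theta^{(1)})\ge1/6$.

Take $q$ from Lemma~\ref{lem:junta}, and let $\widetilde P(\theta)$ be the expectation of $q$ under $\nu_{\theta',\theta}$. Once the bijection $\psi$ and the final permutation are fixed, each entry of the sample depends on at most one entry of $\theta$. Hence $\widetilde P$ has degree $O(C)$. By Lemmas~\ref{lem:junta} and~\ref{lem:mixed},
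\[
|\widetilde P(\theta)-P(\theta',\theta)|\le1/50\qquad\text{for every }\theta\in[\ell]^\ell .
\]
In particular, $\widetilde P$ takes values in $[-1,2]$. It is constant on one-to-one lists and constant on two-to-one lists. The second value exceeds the first by at least $1/6-1/25>1/8$. Theorem~\ref{thm:degree} and the remark after it show that $\widetilde P$ has degree $\Omega(\ell^{1/3})$. Therefore $C=\Omega(n^{1/3})$.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

The reduction below is the subgrid embedding of \cite{ABSS25}. It is also the reduction of \cite{GJ22}, applied to the XOR gadget.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an input $(a,b)$ of $\XCol_n$, index the $N=n^2$ positions by pairs $(j,u)\in[n]\times G$, and set
\[
x_{j,u}=u+a_j,\qquad y_{j,u}=u+b_j .
\]
This needs no communication, and both strings lie on the balanced multislice. For a fixed $j$, the pair $(\sigma,\tau)$ occurs once among the positions $(j,u)$ if $\sigma+\tau=a_j+b_j$, and it does not occur otherwise. Thus
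\[
\Delta(\sigma,\tau)=|\{j\in[n]:a_j+b_j=\sigma+\tau\}| .
\]
So the list of pairs is $t$-to-one whenever $a+b$ is $t$-to-one. Theorem~\ref{thm:xor} now gives the lower bounds $\Omega(n^{1/2})=\Omega(N^{1/4})$ and $\Omega(n^{1/3})=\Omega(N^{1/6})$.

For completeness we recall the upper bounds. If $x$ is not balanced, the answer is ``two-to-one''. Otherwise Alice considers the $n$ positions at which $x_i=0$. In the one-to-one case $y$ has no collision among them. In the two-to-one case it has $n/2$ disjoint colliding pairs among them, so a random subset $S$ of $O(\sqrt n)$ of these positions contains a collision with probability at least $0.9$.

Classically, Alice sends $S$ using $O(\sqrt n\log N)$ bits. In the quantum model, she runs the element distinctness algorithm of \cite{Amb07} on $y_S$. This takes $O(|S|^{2/3})=O(n^{1/3})$ queries, and each query costs $O(\log N)$ qubits of communication \cite{BCW98}.
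\end{proof}

G\"o\"os and Jain \cite{GJ22} already observed that the decision problem reduces to the search problem. We include an argument.

\begin{proof}[Proof of Corollary~\ref{cor:search}]
Given an instance of $\BiCol_N$, the players make $r=\lceil M/N\rceil$ copies of each position and shuffle all the copies with a shared random permutation. They run the search protocol on the first $M$ positions, and use $O(1)$ further bits to check that the output is a collision. They answer ``two-to-one'' exactly when it is a collision between copies of two different original positions.

In the one-to-one case this never happens. In the two-to-one case, condition on the shuffled strings. Each pair that occurs has $2r$ occurrences. Their division between the two original positions is uniformly random, and it is independent of the output of the search protocol. So a collision found by the protocol joins different original positions with probability $r/(2r-1)\ge1/2$. The players thus answer ``two-to-one'' with probability at least $1/3$. Three independent trials solve $\BiCol_N$, and Theorem~\ref{thm:main} gives the lower bound.

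If $M\ge2N$, then some value of $x$ occurs at $2n$ of the first $2N$ positions. Since $y$ takes at most $n$ values, it has at least $n/2$ disjoint colliding pairs among these $2n$ positions. The quantum protocol in the previous proof finds one with $O(N^{1/6}\log N)$ qubits.
\end{proof}

\begin{thebibliography}{GLMWZ16}

\bibitem[ABSS25]{ABSS25} P.~Amireddy, A.~R.~Behera, S.~Srinivasan, and M.~Sudan. Eigenvalue bounds for symmetric Markov chains on multislices with applications. RANDOM, 2025.

\bibitem[Amb05]{Amb05} A.~Ambainis. Polynomial degree and lower bounds in quantum complexity: Collision and element distinctness with small range. \emph{Theory of Computing}, 2005.

\bibitem[Amb07]{Amb07} A.~Ambainis. Quantum walk algorithm for element distinctness. \emph{SIAM Journal on Computing}, 2007.

\bibitem[AS04]{AS04} S.~Aaronson and Y.~Shi. Quantum lower bounds for the collision and the element distinctness problems. \emph{Journal of the ACM}, 2004.

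\bibitem[BCW98]{BCW98} H.~Buhrman, R.~Cleve, and A.~Wigderson. Quantum vs.\ classical communication and computation. STOC, 1998.

\bibitem[BFM18]{BFM18} B.~Bauer, P.~Farshim, and S.~Mazaheri. Combiners for backdoored random oracles. CRYPTO, 2018.

\bibitem[BHT98]{BHT98} G.~Brassard, P.~H{\o}yer, and A.~Tapp. Quantum cryptanalysis of hash and claw-free functions. LATIN, 1998.

\bibitem[Din24]{Din24} I.~Dinur. Tight indistinguishability bounds for the XOR of independent random permutations by Fourier analysis. EUROCRYPT, 2024.

\bibitem[EMM19]{EMM19} S.~Eberhard, F.~Manners, and R.~Mrazovi\'c. Additive triples of bijections, or the toroidal semiqueens problem. \emph{Journal of the European Mathematical Society}, 2019.

\bibitem[FMW25]{FMW25} Y.~Fei, D.~Minzer, and S.~Wang. Multi-pass streaming lower bounds for approximating Max-Cut. FOCS, 2025.

\bibitem[GHYY24]{GHYY24} Z.~Guan, Y.~Huang, P.~Yao, and Z.~Ye. Quantum and classical communication complexity of permutation-invariant functions. STACS, 2024.

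\bibitem[GJ22]{GJ22} M.~G\"o\"os and S.~Jain. Communication complexity of collision. RANDOM, 2022.

\bibitem[GKS16]{GKS16} B.~Ghazi, P.~Kamath, and M.~Sudan. Communication complexity of permutation-invariant functions. SODA, 2016.

\bibitem[GLMWZ16]{GLMWZ16} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM Journal on Computing}, 2016.

\bibitem[GPW20]{GPW20} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Query-to-communication lifting for BPP. \emph{SIAM Journal on Computing}, 2020.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 1963.

\bibitem[HY26]{HY26} Y.~Huang and Z.~Ye. Quantum advantage of permutation-invariant functions in communication complexity. arXiv:2609.40116, 2026.

\bibitem[IR21]{IR21} D.~Itsykson and A.~Riazanov. Proof complexity of natural formulas via communication arguments. CCC, 2021.

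\bibitem[KLM23]{KLM23} N.~Keller, N.~Lifshitz, and O.~Marcus. Sharp hypercontractivity for global functions. arXiv:2307.01356, 2023.

\bibitem[Kut05]{Kut05} S.~Kutin. Quantum lower bound for the collision problem with small range. \emph{Theory of Computing}, 2005.

\bibitem[LS09]{LS09} N.~Linial and A.~Shraibman. Lower bounds in communication complexity based on factorization norms. \emph{Random Structures \& Algorithms}, 2009.

\bibitem[Raz03]{Raz03} A.~A.~Razborov. Quantum communication complexity of symmetric predicates. \emph{Izvestiya: Mathematics}, 2003.

\bibitem[She11]{She11} A.~A.~Sherstov. The pattern matrix method. \emph{SIAM Journal on Computing}, 2011.

\bibitem[YZ24]{YZ24} G.~Yang and J.~Zhang. Communication lower bounds for collision problems via density increment arguments. STOC, 2024.

\end{thebibliography}

\end{document}
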